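\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{#1}}

\title{The sharp Young regime for locally monotone SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

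\begin{abstract}
On a compact Gelfand triple $(V,H,V^*)$ we study
\[
\dd u_t=A(t,u_t)\dd t+\dd I_t(u),\qquad u(0)=u_0\in H,
\]
where $A$ is locally monotone. We show that solutions have finite $2$-variation in $H$. This yields global existence for operators $I$ with values in the space $\cU$ of paths that integrate functions of finite $2$-variation.

For $I(u)=\int\sigma(u)\dd X$ with Lipschitz $\sigma$, the H\"older threshold $3/4$ of Bechtold and Wichmann drops to $1/2$. The result is optimal: a Besov space of drivers guarantees existence if and only if it embeds into $B^{1/2}_{2,1}$, and $\cU$ is the largest admissible class that is invariant under time changes. Uniqueness fails for every H\"older exponent below $1$, even if $\sigma$ is linear and $-A$ is the gradient of a convex function on $\R^3$. For additive noise we determine the exact range of parameters in which the interpolation conjecture of Bechtold and Wichmann holds.
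\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Young's integral \cite{You} gives a meaning to $\dd Y_t=\sigma(Y_t)\dd X_t$ whenever $X$ is H\"older continuous with an exponent above $1/2$. For smooth $\sigma$ the equation is then well-posed. Bechtold and Wichmann \cite{BW} asked what remains of this Young regime for
\begin{equation}\label{eq:mult}
\dd u_t=A(t,u_t)\dd t+\sigma(u_t)\dd X_t,\qquad u(0)=u_0\in H,
\end{equation}
where $A$ is a locally monotone operator, such as the $p$-Laplacian. Their main theorem \cite[Theorem 2.8]{BW} provides weak solutions of the abstract problem
\begin{equation}\label{eq:abs}
\dd u_t=A(t,u_t)\dd t+\dd I_t(u),\qquad u(0)=u_0\in H.
\end{equation}
It requires $I$ to be a limit of Bochner integrals and to take values in $B^\gamma_{q,\infty}((0,T);H)$ with $q>2$ and $\gamma>1/2+1/q$. Applied to \eqref{eq:mult}, it gives existence for $X\in C^\gamma$ with $\gamma>3/4$. They expected the true threshold to be $1/2$. To our knowledge, their result has not been improved for general locally monotone operators.

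\begin{question}\label{q1}
Which drivers $X$ make \eqref{eq:mult} solvable for all locally monotone $A$ and all Lipschitz $\sigma$?
\end{question}

We answer this in Theorems \ref{thm:mult} and \ref{thm:sharp}. The positive part follows from Theorem \ref{thm:main}, which contains the main theorem of \cite{BW}. A second problem left open in \cite{BW} is the following.

\begin{question}\label{q2}
Is there a regularity scale of order below $1$ on which the solution of \eqref{eq:mult} is always unique?
\end{question}

There is none, even for linear $\sigma$ (Theorem \ref{thm:nonuniq}). Uniqueness is restored by a sector condition on $A$ (Theorem \ref{thm:uniq}). The last question concerns additive noise, for which \cite[Conjecture 2.25]{BW} predicts that regularity in time can be traded for regularity in space.

\begin{question}\label{q3}
For which $Z$ is $\dd u_t=A(t,u_t)\dd t+\dd Z_t$ well-posed?
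\end{question}

Theorems \ref{thm:add} and \ref{thm:conj} treat this question and decide the conjecture.

\subsection{Young equations and variation spaces}
For ordinary differential equations with smooth coefficients, the Besov theory of Friz and Seeger \cite{FS} reaches $X\in B^{1/2}_{p,2}$ with $p>2$. Davie \cite{Dav} showed that existence and uniqueness can fail when $\sigma$ is not regular enough. With reflection in an orthant, uniqueness holds in the Young regime \cite{FaS}. Gassiat \cite{Gas} showed that it fails for drivers of finite $p$-variation with $p>2$. For sweeping processes, \cite{CMR} gives conditional uniqueness results. As in \cite{Gas}, our second solution leaves the origin by accumulating infinitely many small gains. Our driver, however, is almost Lipschitz and our drift is continuous.

The space $\cU$ is a version of the space $U^2$ of Koch and Tataru, defined through its duality with $2$-variation. See \cite{HHK}, \cite[Appendix B]{KT} and \cite{CH}. The facts in Section \ref{sec:var} belong to that theory. We prove them because we need them for Banach-valued paths.

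\subsection{Monotone operators with irregular forcing}
The variational theory of locally monotone equations is presented in \cite{LR}, and fully local monotonicity is treated in \cite{RSZ}. Spatially regular additive noise can be subtracted from the solution \cite{GLR}. Fontes \cite{Fon} solves equations of $p$-Laplace type whose data contain half a time derivative of an $L^2$ function. Scalar linear noise $u\dd X$ with Hurst parameter above $1/2$ is treated in \cite{CG}.

Two ingredients of our existence proof come from earlier work. The idea of closing the energy estimate together with a time regularity estimate is from \cite{BW}. The identification of the limit follows Hirano \cite{Hir}, Shioji \cite{Shi} and Liu \cite{Liu}. The new ingredient is the $2$-variation estimate of Lemma \ref{lem:key}.

\subsection{Structure of the paper}
Section \ref{sec:main} states the results. Section \ref{sec:var} studies the space $\cU$, and Section \ref{sec:int} constructs the integral and proves a chain rule. Section \ref{sec:ex} proves the existence theorem. Section \ref{sec:reg} contains the proofs of the remaining theorems, including all counterexamples to them. Section \ref{sec:examples} gives applications, and the appendix contains two standard lemmas.

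\section{Setup and main results}\label{sec:main}

Fix $T>0$. All spaces are real, and $\alpha'=\alpha/(\alpha-1)$. For a Banach space $E$ we write $L^p_tE$, $C_tE$ and $B^\gamma_{p,q}E$ for spaces of paths on $[0,T]$. Here $\gamma\in(0,1)$ and $p,q\in[1,\infty]$, and the Besov norm is
\[
\norm{Z}_{L^p_tE}+\norm{(2^{j\gamma}\omega_p(Z,2^{-j}T))_{j\ge0}}_{\ell^q},
\]
where $\omega_p$ is the $L^p$-modulus of continuity. We set $B^{\gamma+}_{p,q}=\bigcup_{\varepsilon>0}B^{\gamma+\varepsilon}_{p,q}$ and use the usual Besov embeddings \cite{Sim}.

For a partition $\pi=\{t_i\}$ with mesh $|\pi|$, we write $X^\pi$ for the piecewise linear interpolation of $X$. We write $M_\pi y$ for the step function formed by the means of $y$ on the intervals of $\pi$. Step functions are always of the form $\sum_iy_i1_{[t_i,t_{i+1})}$.

Let $J$ be a compact interval and $y:J\to E$. Taking suprema over all $t_0<\dots<t_N$ in $J$ with $N\geq0$, we set
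\begin{align*}
[y]_{2,J}^2&=\sup\sum_{i<N}\norm{y_{t_{i+1}}-y_{t_i}}^2,\\
\norm{y}_{\cV(J)}^2&=\sup\Big(\norm{y_{t_0}}^2+\sum_{i<N}\norm{y_{t_{i+1}}-y_{t_i}}^2+\norm{y_{t_N}}^2\Big).
\end{align*}
Thus $\norm{y}_{\cV(J)}$ is the $2$-variation of the extension of $y$ by zero. For $X\in C(J;E)$ and an $E^*$-valued step function $y$, let $\int y\dd X=\sum_iy_i(X_{t_{i+1}}-X_{t_i})$. We define
\[
[X]_{\cU(J)}=\sup\Big\{\Big|\int y\dd X\Big|:\ y\text{ is a step function},\ \norm{y}_{\cV(J)}\le1\Big\}.
\]
We omit $J$ when $J=[0,T]$. The space $\cV E$ consists of all $y$ with $\norm{y}_\cV<\infty$. The space $\cU E$ consists of all continuous $X$ with $[X]_\cU<\infty$. By Lemma \ref{lem:emb},
\[
C^{1/2+}_tE\subset B^{1/2+}_{2,\infty}E\subset B^{1/2}_{2,1}E\subset\cU E,\qquad \cV E\subset L^\infty_tE\cap B^{1/2}_{2,\infty}E.
\]

\subsection{Assumptions}
Let $H$ be a separable Hilbert space. Let $V$ be a reflexive Banach space that embeds densely and \emph{compactly} into $H$. We write $(\cdot,\cdot)$ for the inner product of $H$ and $\ip{\cdot,\cdot}$ for the pairing of $V^*$ with $V$.

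\begin{assumption}[Locally monotone operator]\label{ass:A}
The map $A:[0,T]\times V\to V^*$ is measurable. There are $\alpha\in(1,\infty)$, $c_1>0$, $c_2,c_3\ge0$ and non-negative $f\in L^1_t$, $g\in L^{\alpha'}_t$ such that, for all $t\in[0,T]$ and $u,v,w\in V$:
\begin{itemize}
\item[(H1)] the map $\varepsilon\mapsto\ip{A(t,u+\varepsilon v),w}$ is continuous;
\item[(H2)] $\ip{A(t,u)-A(t,v),u-v}\le K(t,R)\norm{u-v}_H^2$ whenever $\norm{u}_V,\norm{v}_V\le R$, for some finite $K(t,R)$;
\item[(H3)] $\ip{A(t,v),v}\le-c_1\norm{v}_V^\alpha+c_2\norm{v}_H^2+f_t$;
\item[(H4)] $\norm{A(t,v)}_{V^*}\le g_t+c_3\norm{v}_V^{\alpha-1}$.
\end{itemize}
\end{assumption}

We call $A$ \emph{monotone} if $K=0$. In \cite{BW}, (H2) is replaced by the stronger condition
\begin{equation}\label{eq:H2star}
2\ip{A(t,u)-A(t,v),u-v}\le(h_t+\eta(u))\norm{u-v}_H^2,
\end{equation}
where $h\in L^1_t$ and $\eta$ is measurable and bounded on the balls of $V$.

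\begin{assumption}[Integral operator]\label{ass:I}
The map $I:\cV H\to\cU H$ satisfies $I_0(u)=0$ and the following conditions.
\begin{itemize}
\item[(I1)] (Causality) If $u=v$ on $[0,t]$, then $I(u)=I(v)$ on $[0,t]$.
\item[(I2)] (Growth) There are $c_4\geq0$ and a non-decreasing $\lambda:[0,T]\to[0,\infty]$ with $\lambda(0+)=0$ such that, for all continuous $u\in\cV H$ and all $s<t$,
\[
[I(u)]_{\cU([s,t])}\le c_4+\lambda(t-s)\norm{u}_{\cV([0,t])}.
\]
\item[(I3)] (Continuity) If $u^n,u\in\cV H$, $\sup_n\norm{u^n}_\cV<\infty$ and $u^n\to u$ in $L^2_tH$, then $[I(u^n)-I(u)]_\cU\to0$.
\end{itemize}
\end{assumption}

\subsection{Main result: Existence of weak solutions}

\begin{definition}\label{def:sol}
A weak solution of \eqref{eq:abs} is a function $u\in C_tH\cap\cV H\cap L^\alpha_tV$ such that $u_t=u_0+\int_0^tA(s,u_s)\dd s+I_t(u)$ in $V^*$ for all $t\in[0,T]$.
\end{definition}

\begin{theorem}[Existence]\label{thm:main}
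Let $u_0\in H$ and let Assumptions \ref{ass:A} and \ref{ass:I} hold. Then \eqref{eq:abs} has a weak solution with
\begin{equation}\label{eq:mainest}
\norm{u}_{\cV}^2+\norm{u}_{L^\alpha_tV}^\alpha\le C\big(1+\norm{u_0}_H^2+\norm{f}_{L^1_t}+\norm{g}_{L^{\alpha'}_t}^{\alpha'}\big),
\end{equation}
where $C$ depends only on $c_1,\dots,c_4,\lambda,\alpha$ and $T$.
\end{theorem}

Every operator admitted in \cite{BW} satisfies Assumption \ref{ass:I}, by Proposition \ref{prop:BW}. Hence Theorem \ref{thm:main} contains \cite[Theorem 2.8]{BW}. It needs no approximating operators and allows a larger target space for $I$. It also gives a stronger bound on the solution.

\subsubsection{Proof strategy}
The solutions in \cite{BW} are controlled in $L^\infty_tH\cap B^{1/2}_{2,\infty}H$. Passing from this space to the integrability exponent $q>2$ costs regularity, and this produces the threshold $3/4$. We show that the equation controls the $2$-variation itself.

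\begin{theorem}[Chain rule]\label{thm:chain}
Let $u\in L^\alpha_tV$, $Y\in L^{\alpha'}_tV^*$, $Z\in\cU H$ and $u_0\in H$. Suppose that $u_t=u_0+\int_0^tY_s\dd s+Z_t-Z_0$ for almost every $t$. Then the right-hand side, again denoted by $u$, lies in $C_tH\cap\cV H$. For every $J=[s,t]$,
\begin{align}
[u]_{2,J}^2&\le16\int_J\norm{Y_r}_{V^*}\norm{u_r}_V\dd r+96[Z]_{\cU(J)}^2,\label{eq:key}\\
\norm{u_t}_H^2&=\norm{u_s}_H^2+2\int_J\ip{Y_r,u_r}\dd r+2\int_J(u_r,\dd Z_r).\label{eq:energy}
\end{align}
\end{theorem}

The last integral is constructed in Lemma \ref{lem:int}. It is bounded by $\norm{u}_{\cV(J)}[Z]_{\cU(J)}$, so the two estimates close together without any loss. We apply them to a Galerkin scheme in which the forcing is delayed by one time step.

\subsection{Main results: Young regimes}

\subsubsection{Multiplicative noise: existence}

\begin{theorem}\label{thm:mult}
Let $u_0\in H$ and let Assumption \ref{ass:A} hold. Let $E$ be a Banach space and let $\sigma:H\to L(E,H)$ be Lipschitz. Then \eqref{eq:mult} has a weak solution for every $X\in\cU E$. This includes $X\in C^\gamma_tE$ with $\gamma>1/2$, $X\in B^{1/2}_{2,1}E$, and all continuous $X$ of finite $p$-variation with $p<2$.
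\end{theorem}

For the converse we take $E=\R$. By \emph{data} we mean a compact Gelfand triple, an operator satisfying Assumption \ref{ass:A}, an initial value $u_0\in H$ and a Lipschitz map $\sigma:H\to H$. For an arbitrary $X$, we call \eqref{eq:mult} \emph{solvable} if some $u\in C_tH\cap L^\alpha_tV$ satisfies it with the integral defined as the limit of left-point Riemann sums. The solutions in Theorem \ref{thm:mult} have this property.

\begin{theorem}[Sharpness]\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(a)] Let $X\in C_t\R$. Then $X\in\cU\R$ if and only if, for every increasing homeomorphism $\varphi$ of $[0,T]$, equation \eqref{eq:mult} with driver $X\circ\varphi$ is solvable for all data.
\item[(b)] Equation \eqref{eq:mult} is solvable for all data and all $X\in B^\gamma_{p,q}\R$ if and only if $B^\gamma_{p,q}\subset B^{1/2}_{2,1}$, that is,
\begin{equation}\label{eq:range}
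\gamma>\max\{\tfrac12,\tfrac1p\},\qquad\text{or}\qquad\gamma=\max\{\tfrac12,\tfrac1p\}\ \text{ and }\ q=1.
\end{equation}
\end{itemize}
\end{theorem}

The failure does not come from our use of Riemann sums. Proposition \ref{prop:nonex} shows that any prescribed sequence of Lipschitz approximations of the driver produces unbounded solutions as well.

\subsubsection{Multiplicative noise: uniqueness}

\begin{theorem}[Non-uniqueness]\label{thm:nonuniq}
There are $T>0$, a convex $\Phi\in C^1(\R^3)$ with $\nabla\Phi-\mathrm{id}$ bounded, a matrix $B$ and a path $X\in\bigcap_{\gamma<1}C^\gamma_t\R$ such that
\[
\dd u_t=-\nabla\Phi(u_t)\dd t+Bu_t\dd X_t,\qquad u(0)=0,
\]
has two distinct solutions, both smooth on $[0,T]$.
\end{theorem}

Here $A=-\nabla\Phi$ is autonomous and monotone, and it satisfies Assumption \ref{ass:A} with $V=H=\R^3$ and $\alpha=2$. So the well-posedness asked for in \cite[Question 1.2]{BW} fails on every Besov scale of order below $1$. It holds under an additional condition.

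\begin{theorem}[Uniqueness]\label{thm:uniq}
In the setting of Theorem \ref{thm:mult}, let $\sigma$ have a bounded and Lipschitz Fr\'echet derivative. Suppose there are $\kappa,c>0$ and a non-negative $h\in L^1_t$ such that, for all $t$ and all $u,v\in V$,
\begin{multline}\label{eq:sector}
\ip{A(t,u)-A(t,v),u-v}+\kappa\norm{A(t,u)-A(t,v)}_{V^*}\norm{u-v}_V\\
\le\big(h_t+c\norm{u}_V^\alpha+c\norm{v}_V^\alpha\big)\norm{u-v}_H^2.
\end{multline}
Then, for each $X\in\cU E$, the weak solution is unique. It is a locally Lipschitz function of $u_0$ with values in $\cV H$.
\end{theorem}

Condition \eqref{eq:sector} holds, for instance, if $A(t,\cdot):V\to V^*$ is Lipschitz and strongly monotone, uniformly in $t$.

\subsubsection{Additive noise}
For $Z\in L^1_tV^*$ we consider
\begin{equation}\label{eq:add}
u_t=u_0+\int_0^tA(s,u_s)\dd s+Z_t\quad\text{for a.e. }t,\qquad u\in L^\alpha_tV.
\end{equation}
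This formulation makes sense even if $Z$ has no trace at $t=0$. Define
\[
\cZ=\big\{Z^1+Z^2:\ Z^1\in L^\alpha_tV,\ Z^2\in W^{1,\alpha'}_tV^*,\ Z^2_0=0\big\}.
\]

\begin{theorem}\label{thm:add}
Let $u_0\in H$ and let Assumption \ref{ass:A} hold.
\begin{itemize}
\item[(a)] If \eqref{eq:add} has a solution, then $Z\in\cZ$.
\item[(b)] Let $Z=Z^1+Z^2\in\cZ$. Then \eqref{eq:add} has a solution if $Z^1\in L^2_tH$, or $c_2=0$, or $A$ is monotone. The first condition is automatic for $\alpha\geq2$.
\item[(c)] Let \eqref{eq:H2star} hold and let $u$ be a solution with $\eta(u)\in L^1_t$. The latter is automatic if $\eta(v)\le C(1+\norm{v}_V^\alpha)$. Then every solution $v$ with the same $Z$ and initial value $v_0$ satisfies
\[
\norm{u_t-v_t}_H^2\le\norm{u_0-v_0}_H^2\exp\int_0^t(h_s+\eta(u_s))\dd s.
\]
\end{itemize}
\end{theorem}

The integrability in (c) cannot be dropped, even for $Z=0$ (Example \ref{ex:eta}).

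Now let $\theta\in(0,1)$ and $1/\alpha_\theta=(1-\theta)/\alpha'+\theta/\alpha$. Let $V_\theta$ be a Banach space with continuous embeddings $V\hookrightarrow V_\theta\hookrightarrow(V^*,V)_{\theta,\infty}$. This covers the real and complex interpolation spaces of exponent $\theta$. The conjecture in \cite{BW} asserts well-posedness for all $Z\in B^{(1-\theta)+}_{\alpha_\theta,\infty}V_\theta$.

\begin{theorem}[The interpolation conjecture]\label{thm:conj}\leavevmode
\begin{itemize}
\item[(a)] Let $Z\in B^{(1-\theta)+}_{\alpha_\theta,\infty}V_\theta$, or let $\theta\ne1/2$ and $Z\in B^{1-\theta}_{\alpha_\theta,1}V_\theta$. If $\theta\le1/2$, then $Z$ is continuous and we normalize $Z_0=0$. Then $Z\in\cZ$. Under Assumption \ref{ass:A}, equation \eqref{eq:add} has a solution for every $u_0\in H$ provided that
\[
\theta\le\tfrac12+\tfrac\alpha4,\qquad\text{or}\qquad c_2=0,\qquad\text{or}\qquad A\text{ is monotone}.
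\]
In particular, every $\theta\in(0,1)$ is admissible when $\alpha\ge2$.
\item[(b)] Let $\theta>\frac12+\frac\alpha4$. There are a compact Gelfand triple, an operator satisfying Assumption \ref{ass:A} and \eqref{eq:H2star} with $\eta=0$, an initial value, and $Z\in B^{(1-\theta)+}_{\alpha_\theta,\infty}V$ for which \eqref{eq:add} has no solution.
\end{itemize}
\end{theorem}

Uniqueness in (a) is provided by Theorem \ref{thm:add}(c). The endpoint $Z\in B^{1/2}_{2,1}H$ is covered by Theorem \ref{thm:main}. Finally, Example \ref{ex:rough} shows that the rough regime proposed in \cite[Question 2.26]{BW} does not exist within $L^\alpha_tV$.

\subsection{Outlook}
We do not settle uniqueness for the $p$-Laplacian with a nonlinear coefficient $\sigma$. That operator does not satisfy \eqref{eq:sector} for $p\neq2$, and by Theorem \ref{thm:nonuniq} a proof must use more than its gradient structure. Also, outside the Besov scale, our characterization of admissible drivers involves time changes. For a fixed clock we only know that $X\in\cU$ is sufficient and that \eqref{eq:star} below is an obstruction.

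\section{Elements of \texorpdfstring{$2$}{2}-variation analysis}\label{sec:var}

The following facts are immediate from the definitions. Both $\norm{\cdot}_{\cV(J)}$ and $[\cdot]_{\cU(J)}$ are monotone in $J$ and subadditive over adjacent intervals. The seminorm $[\cdot]_\cU$ is invariant under time changes and time reversal. Moreover,
\[
\norm{y}_\infty\le\norm{y}_\cV,\qquad[y]_2^2\le\norm{y}_\cV^2\le[y]_2^2+2\norm{y}_\infty^2,\qquad\norm{yz}_\cV\le2\norm{y}_\cV\norm{z}_\cV
\]
for any bilinear product of norm at most one. We have $\norm{X_t-X_s}\le2[X]_\cU$, so $\cU E$ is complete modulo constants. If $X\in W^{1,1}_tE$, then $[X]_\cU\le\norm{\dot X}_{L^1_tE}$.

The function $M_\pi y$ is the average over $\vartheta\in[0,1)$ of the step functions with values $y_{t_i+\vartheta(t_{i+1}-t_i)}$. Hence $M_\pi$ increases neither $\norm{\cdot}_\infty$ nor $\norm{\cdot}_\cV$. Finally, elements of $\cV E$ have one-sided limits everywhere and at most countably many discontinuities.

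\begin{lemma}[Approximation]\label{lem:approx}
Let $X\in\cU E$. Then $[X^\pi]_\cU\le[X]_\cU$, and $[X-X^\pi]_\cU\to0$ as $|\pi|\to0$. Moreover, $\sup_{|J|\le r}[X]_{\cU(J)}\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
For step functions $y$ we have $\int y\dd X^\pi=\int M_\pi y\dd X$. This gives the first claim.

\step{Step 1 -- small integrands:} Let $\varepsilon(\delta)$ be the supremum of $|\int y\dd X|$ over step functions with $\norm{y}_\cV\le2$ and $\norm{y}_\infty\le\delta$. We claim that $\varepsilon(\delta)\to0$ as $\delta\to0$. For step functions $a$ and $b$,
\[
\norm{a+b}_\cV^2\le\norm{a}_\cV^2+\norm{b}_\cV^2+4\norm{b}_\infty\mathrm{Var}(a),
\]
where $\mathrm{Var}(a)$ is the total variation of the extension of $a$ by zero. Suppose $\varepsilon(\delta)>\varepsilon_0>0$ for all $\delta$. Then we can choose $y^1,y^2,\dots$ inductively, with rapidly decreasing supremum norms, such that $\int y^k\dd X>\varepsilon_0$ and $\norm{y^1+\dots+y^N}_\cV^2\le5N$. This gives $N\varepsilon_0\le\sqrt{5N}[X]_\cU$ for all $N$, a contradiction.

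\step{Step 2 -- general integrands:} Let $y$ be a step function with $\norm{y}_\cV\le1$. Set $\tau_0=0$ and let $\tau_{k+1}$ be the first time after $\tau_k$ at which $\norm{y-y_{\tau_k}}>\delta$. Let $a$ equal $y_{\tau_k}$ on $[\tau_k,\tau_{k+1})$ and let $b=y-a$. Then $a$ has at most $1+\delta^{-2}$ steps and $\norm{a}_\cV\le1$. Also $\norm{b}_\cV\le2$ and $\norm{b}_\infty\le\delta$, and the same bounds hold for $M_\pi b$. Therefore
\[
\Big|\int y\dd(X-X^\pi)\Big|\le2(1+\delta^{-2})\norm{X-X^\pi}_\infty+2\varepsilon(\delta).
\]
Letting $|\pi|\to0$ and then $\delta\to0$ proves the second claim. The third follows from $[X]_{\cU(J)}\le[X-X^\pi]_\cU+|J|\norm{\dot X^\pi}_\infty$.
\end{proof}

\begin{lemma}[Embeddings]\label{lem:emb}
The space $B^{1/2}_{2,1}E$ embeds continuously into $\cU E$. Continuous paths of finite $p$-variation with $p<2$ belong to $\cU E$. For $y\in\cV E$ and $h>0$,
\[
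\int_s^{t-h}\norm{y_{r+h}-y_r}^2\dd r\le h[y]_{2,[s,t]}^2.
\]
\end{lemma}

\begin{proof}
Let $P$ be piecewise linear on a partition $\pi$, with nodal values $z_0,\dots,z_N$. Let $y$ be a step function and let $\bar y_i$ be the values of $M_\pi y$, with $\bar y_{-1}=\bar y_N=0$. Summation by parts gives
\[
\Big|\int y\dd P\Big|=\Big|\sum_{i=0}^N(\bar y_i-\bar y_{i-1})z_i\Big|\le\norm{y}_\cV\Big(\sum_i\norm{z_i}^2\Big)^{1/2}.
\]
Apply this to each level of the decomposition in Lemma \ref{lem:dec}, with $\gamma=1/2$ and $p=2$. This proves the first claim.

The second claim is Young's inequality $|\int y\dd X|\le C_p\norm{y}_\cV[X]_{p\text{-var}}$ \cite{You}. For the third, write the integral as $\int_s^{s+h}\sum_k\norm{y_{r+(k+1)h}-y_{r+kh}}^2\dd r$, where the sum runs over the increments that stay in $[s,t]$.
\end{proof}

\section{Young integration}\label{sec:int}

\subsection{The integral}

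\begin{lemma}\label{lem:int}
Let $F$ be a Hilbert space, $y\in\cV L(E,F)$ and $X\in\cU E$. Then the limit
\[
\int_0^\cdot y\dd X:=\lim_{|\pi|\to0}\int_0^\cdot y_r\dot X^\pi_r\dd r
\]
exists in $\cU F$. It agrees with the Bochner integral if $X\in W^{1,1}_tE$. On every interval $J$,
\begin{equation}\label{eq:intbound}
\Big[\int_0^\cdot y\dd X\Big]_{\cU(J)}\le2\norm{y}_{\cV(J)}[X]_{\cU(J)},
\end{equation}
and $|\int_Jy\dd X|\le\norm{y}_{\cV(J)}[X]_{\cU(J)}$ if $F=\R$.

Suppose that $y^n$ is bounded in $\cV$, that $y^n\to y$ in $L^1_t$ and that $[X^n-X]_\cU\to0$. Then $\int_0^\cdot y^n\dd X^n\to\int_0^\cdot y\dd X$ in $\cU F$. In particular, the left-point Riemann sums converge to the integral.
\end{lemma}

\begin{proof}
First let $X\in W^{1,1}_tE$ and $F=\R$. The left-point step approximations of $y$ have $\cV$-norm at most $\norm{y}_\cV$ and converge to $y$ almost everywhere. Hence $|\int_Jy\dot X\dd r|\le\norm{y}_{\cV(J)}[X]_{\cU(J)}$. For general $F$, apply this to $y^*\phi$, where $\phi$ is an $F$-valued step function. This proves \eqref{eq:intbound} for Bochner integrals. By Lemma \ref{lem:approx}, the limit exists and inherits both bounds.

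For the continuity statement, we estimate the $\cU$-seminorm of the difference by
\[
2\norm{y^n}_\cV[X^n-X]_\cU+2\norm{y^n-y}_\cV[X-X^\pi]_\cU+\norm{\dot X^\pi}_\infty\norm{y^n-y}_{L^1_t}.
\]
Let $n\to\infty$ and then $|\pi|\to0$. Taking for $y^n$ the left-point step approximations gives the last claim.
\end{proof}

\subsection{Proof of the chain rule}

\begin{lemma}[$2$-variation estimate]\label{lem:key}
Let $u\in W^{1,1}(J;H)\cap C(J;V)$, $Y\in L^1(J;V^*)$ and $Z\in W^{1,1}(J;H)$. Suppose that $(\dot u_t,v)=\ip{Y_t,v}+(\dot Z_t,v)$ for almost every $t$ and all $v$ in a subspace of $V$ containing the range of $u$. Then \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
Fix a partition $\{t_i\}$ of $J$. Let $r_i$ be a minimum point of $\norm{u}_V$ on $[t_i,t_{i+1}]$, and put
\[
y_t=\mathrm{sgn}(t-r_i)\,(u_t-u_{r_i}),\qquad t\in[t_i,t_{i+1}).
\]
The choice of $r_i$ gives $\norm{y_t}_V\le2\norm{u_t}_V$. Moreover,
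\[
\norm{u_{t_{i+1}}-u_{t_i}}_H^2\le2\norm{u_{t_{i+1}}-u_{r_i}}_H^2+2\norm{u_{t_i}-u_{r_i}}_H^2=4\int_{t_i}^{t_{i+1}}(\dot u_t,y_t)\dd t.
\]
Summing over $i$, and using the equation and Lemma \ref{lem:int}, we obtain
\[
\sum_i\norm{u_{t_{i+1}}-u_{t_i}}_H^2\le8\int_J\norm{Y_t}_{V^*}\norm{u_t}_V\dd t+4\norm{y}_{\cV(J)}[Z]_{\cU(J)}.
\]

The points $t_i$ and $r_i$ cut $J$ into intervals $J_k$. On each of them, $y$ agrees up to sign with the increment of $u$ from one endpoint. Hence $\norm{y1_{J_k}}_\cV^2\le3[u]_{2,\overline{J_k}}^2$. For increments between different intervals we use $\norm{a-b}^2\le2\norm{a}^2+2\norm{b}^2$. This gives
\[
\norm{y}_{\cV(J)}^2\le2\sum_k\norm{y1_{J_k}}_\cV^2\le6[u]_{2,J}^2.
\]
Now take the supremum over all partitions. Since $[u]_{2,J}$ is finite and $4\sqrt6\,ab\le a^2/2+48b^2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Extend $u$ and $Z$ evenly, and $Y$ oddly, across $t=T$. Let $u^h_t=h^{-1}\int_t^{t+h}u_r\dd r$, and define $Y^h$ and $Z^h$ in the same way. Then $u^h\in W^{1,\alpha}_tV$, $Z^h\in C^1_tH$ and $\dot u^h=Y^h+\dot Z^h$.

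As $h\to0$ we have $u^h\to u$ in $L^\alpha_tV$ and $Y^h\to Y$ in $L^{\alpha'}_tV^*$. We also have $[Z^h-Z]_\cU\to0$. Indeed, averaging is a contraction from $\cU([0,2T])$ to $\cU([0,T])$, the convergence is clear for piecewise linear paths, and these are dense by Lemma \ref{lem:approx}.

Lemma \ref{lem:key}, applied to $u^h-u^{h'}$, shows that $[u^h-u^{h'}]_2\to0$. Together with the convergence in $L^1_tH$, this makes $(u^h)$ a Cauchy family in $C_tH\cap\cV H$. Its limit agrees with the right-hand side of the equation at every time, since both are continuous in $V^*$. Finally, \eqref{eq:key} and \eqref{eq:energy} hold for $u^h$ and pass to the limit by Lemma \ref{lem:int}.
\end{proof}

\section{Proof: Existence of weak solutions}\label{sec:ex}

In this section we prove Theorem \ref{thm:main}.

\subsection{The approximate problem}
The space $V$ is separable, because $H$ is dense in $V^*$. Choose increasing finite-dimensional subspaces $H_n\subset V$ whose union is dense, and let $P_n$ be the orthogonal projection of $H$ onto $H_n$.

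Let $\pi_n=\{t_k\}$ be the uniform partition with mesh $\tau=T/n$. For $Z\in\cU H$ with $Z_0=0$, set $(D_nZ)_t=Z^{\pi_n}_{(t-\tau)_+}$. Lemma \ref{lem:approx} gives
\begin{equation}\label{eq:delay}
[D_nZ]_{\cU([s,t])}\le[Z]_{\cU([(s-2\tau)_+,t])},\qquad[D_nZ-Z]_\cU\to0.
\end{equation}
The convergence is clear for piecewise linear $Z$, and it extends by density and the uniform bound.

We look for $u^n\in W^{1,1}_tH_n$ with $u^n_0=P_nu_0$ and
\begin{equation}\label{eq:gal}
(\dot u^n_t,v)=\ip{A(t,u^n_t),v}+(\dot Z^n_t,v)\quad\text{for all }v\in H_n,\qquad Z^n:=D_nI(u^n).
\end{equation}
On $[t_k,t_{k+1}]$ the derivative $\dot Z^n$ is constant. By (I1), it depends only on the restriction of $u^n$ to $[0,t_k]$. By (H4) and Lemma \ref{lem:pm}, the function $\ip{A(t,\cdot),v}$ is continuous on $H_n$. So Carath\'eodory's theorem solves \eqref{eq:gal} on one interval after the other, and (H3) excludes blow-up.

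\subsection{A priori bounds}

\begin{lemma}\label{lem:apriori}
For all sufficiently large $n$, the function $u^n$ satisfies \eqref{eq:mainest}.
\end{lemma}

\begin{proof}
Let $J=[s,t]$ with $|J|\le r$, and suppose $\tau\le r$. Put
\[
N=\norm{u^n}_{\cV(J)}^2+\norm{u^n}^\alpha_{L^\alpha(J;V)},\qquad z=[Z^n]_{\cU(J)},\qquad M=1+\norm{f}_{L^1_t}+\norm{g}_{L^{\alpha'}_t}^{\alpha'}.
\]
Testing \eqref{eq:gal} with $u^n$, and using (H3) and Lemma \ref{lem:int}, we find
\[
\sup_J\norm{u^n}_H^2+\norm{u^n}^\alpha_{L^\alpha(J;V)}\lesssim\norm{u^n_s}_H^2+M+rN+\sqrt Nz.
\]
Lemma \ref{lem:key} and (H4) give
\[
[u^n]_{2,J}^2\lesssim M+\norm{u^n}^\alpha_{L^\alpha(J;V)}+z^2.
\]
Since $N$ is finite, these two estimates imply $N\lesssim\norm{u^n_s}_H^2+M+z^2$ when $r$ is small. By \eqref{eq:delay} and (I2),
\[
z\le c_4+\lambda(3r)\big(\norm{u^n}_{\cV([0,s])}+\sqrt N\big).
\]
We fix $r$ so small that the term containing $N$ can be absorbed. This choice depends only on $c_1,c_2,c_3,\alpha,\lambda$ and $T$. Then $N\lesssim\norm{u^n}_{\cV([0,s])}^2+M$. Iterating over $\lceil T/r\rceil$ intervals and using subadditivity proves the lemma.
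\end{proof}

\subsection{Passage to the limit}
For every partition $\pi$ we have $\norm{u^n-M_\pi u^n}_{L^2_tH}^2\le|\pi|[u^n]_2^2$. For fixed $\pi$, the values of $M_\pi u^n$ are bounded in $V$ and hence relatively compact in $H$. So $(u^n)$ is relatively compact in $L^2_tH$. Along a subsequence,
\[
u^n\to u\text{ in }L^2_tH,\qquad u^n\rightharpoonup u\text{ in }L^\alpha_tV,\qquad A(\cdot,u^n)\rightharpoonup Y\text{ in }L^{\alpha'}_tV^*,
\]
and $u^n_t\to u_t$ in $H$ for all $t$ in a set $G$ of full measure.

The restriction of $u$ to $G$ has finite $2$-variation. Extending it by one-sided limits along $G$, we get $u\in\cV H$. By (I3) and \eqref{eq:delay}, $Z^n\to Z:=I(u)$ in $\cU H$. Passing to the limit in \eqref{eq:gal}, we obtain for every $t$
\[
u^n_t\rightharpoonup u_0+\int_0^tY_s\dd s+Z_t\quad\text{in }H.
\]
The right-hand side equals $u_t$ for almost every $t$, and by Theorem \ref{thm:chain} it lies in $C_tH\cap\cV H$. From now on $u$ denotes this representative. By (I3), applied to a constant sequence, this does not change $I(u)$. The bound \eqref{eq:mainest} follows by weak lower semicontinuity.

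\subsection{Identification of the limit}
It remains to show that $Y=A(\cdot,u)$. Put $G_n(t)=\ip{A(t,u^n_t),u^n_t-u_t}$.

\step{Step 1 -- a lower bound:} By \eqref{eq:gal},
\[
2\int_0^T\ip{A(t,u^n_t),u^n_t}\dd t=\norm{u^n_T}_H^2-\norm{P_nu_0}_H^2-2\int_0^T(u^n,\dd Z^n).
\]
The last integral converges to $\int_0^T(u,\dd Z)$ by Lemma \ref{lem:int}, and $u^n_T\rightharpoonup u_T$. Comparing with \eqref{eq:energy}, we find $\liminf_n\int_0^TG_n\dd t\ge0$.

\step{Step 2 -- an upper bound:} By (H3), (H4) and Lemma \ref{lem:apriori}, there is $k\in L^1_t$ with
\begin{equation}\label{eq:Gn}
G_n(t)\le-\tfrac{c_1}2\norm{u^n_t}_V^\alpha+k_t.
\end{equation}
Fix $t\in G$ with $u_t\in V$ and $k_t<\infty$. Along any subsequence on which $G_n(t)$ is bounded below, \eqref{eq:Gn} shows that $u^n_t$ is bounded in $V$. So $u^n_t\rightharpoonup u_t$ in $V$ along it, and Lemma \ref{lem:pm} gives $\limsup_nG_n(t)\le0$. By dominated convergence, $G_n^+\to0$ in $L^1_t$.

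\step{Step 3 -- conclusion:} Steps 1 and 2 give $G_n\to0$ in $L^1_t$, and hence almost everywhere along a subsequence. By \eqref{eq:Gn} and Lemma \ref{lem:pm}, $A(t,u^n_t)\rightharpoonup A(t,u_t)$ in $V^*$ for almost every $t$. The sequence $A(\cdot,u^n)$ is bounded in $L^{\alpha'}_tV^*$. So Vitali's theorem gives $\ip{Y,v}=\ip{A(\cdot,u),v}$ almost everywhere, for each $v\in V$. Since $V$ is separable, Theorem \ref{thm:main} follows. \qed

\section{Proofs: Integral operators and Young regimes}\label{sec:reg}

\subsection{Admissible integral operators}
We recall \cite[Assumption 2.3]{BW}. It requires exponents $q>2$, $\gamma>1/2+1/q$ and $\bar\gamma>1/2$, and operators $I^n(v)=\int_0^\cdot b^n(s,v_s)\dd s$, with two properties.
\begin{itemize}
\item[(H5)] For continuous $u$ and every interval $J$,
\[
[I^n(u)]^2_{B^\gamma_{q,\infty}(J)}\le c\big(1+\tilde\lambda(|J|)([u]^2_{B^{1/2}_{2,\infty}(J)}+\norm{u}^2_{L^\infty(J)})\big),
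\]
where $\tilde\lambda(r)\to0$ as $r\to0$ and the brackets denote Besov seminorms.
\item[(H6)] If $v^n$ is bounded in $L^\infty_tH\cap B^{1/2}_{2,\infty}H$ and $v^n\to v$ in $L^2_tH$, then $I^n(v^n)\to I(v)$ in $B^{\bar\gamma}_{2,\infty}H$.
\end{itemize}

\begin{prop}\label{prop:BW}
Every such operator $I$ satisfies Assumption \ref{ass:I}.
\end{prop}

\begin{proof}
By Lemma \ref{lem:emb}, $\cV H$ embeds into $L^\infty_tH\cap B^{1/2}_{2,\infty}H$ and $B^{\bar\gamma}_{2,\infty}H$ embeds into $\cU H$. Applying (H6) to a constant sequence gives $I^n(v)\to I(v)$ in $\cU H$, which proves (I1).

Lemma \ref{lem:emb} and rescaling give $[Z]_{\cU(J)}\lesssim|J|^{\gamma-1/q}[Z]_{B^\gamma_{q,\infty}(J)}$. So (H5) implies (I2) in the limit $n\to\infty$.

For (I3), let $v^k\to v$ as in that condition. Choose increasing indices $n_k$ with $[I^{n_k}(v^k)-I(v^k)]_\cU\le1/k$. Then apply (H6) to the sequence that equals $v^k$ at the index $n_k$ and equals $v$ at all other indices.
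\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
Let $L$ be the Lipschitz constant of $\sigma$. Then $\norm{\sigma(u)}_{\cV(J)}\le2\norm{\sigma(0)}+L\norm{u}_{\cV(J)}$. By Lemma \ref{lem:int}, the operator $I(u)=\int_0^\cdot\sigma(u)\dd X$ satisfies (I1) and (I3). It satisfies (I2) with $\lambda(r)=2L\sup_{|J|\le r}[X]_{\cU(J)}$, and $\lambda(0+)=0$ by Lemma \ref{lem:approx}. Now apply Theorem \ref{thm:main} and Lemma \ref{lem:emb}.
\end{proof}

\subsection{Sharpness}
For continuous real-valued $X$, consider the condition
\begin{equation}\label{eq:star}
\sup\Big\{\int_0^Ty\dd X:\ y\text{ has bounded variation},\ \norm{y}_{C^{1/2}}\le1\Big\}=\infty.
\end{equation}

\begin{prop}\label{prop:nonex}
Let $X$ satisfy \eqref{eq:star}, and let $X^n$ be Lipschitz paths converging uniformly to $X$. Then there are data, with $A$ monotone and $\alpha=2$, for which \eqref{eq:mult} is not solvable and the solutions driven by $X^n$ are unbounded in $C_tH$.
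\end{prop}

\begin{proof}
The idea is to realize a discretization of the curve $t\mapsto1_{[0,t]}\in L^2(0,T)$ as a solution. Every $1/2$-H\"older function is a Lipschitz function of this curve.

\step{Step 1 -- the curve:} Let $y$ be as in \eqref{eq:star}. Integration by parts shows that $\int y^\pi\dd X\to\int y\dd X$ as $|\pi|\to0$. So for each $k\geq1$ there are a partition $\pi_k$ and a function $y^k$, piecewise linear on $\pi_k$, such that
\[
|y^k|\le1,\qquad|y^k_t-y^k_s|\le|t-s|^{1/2}\ \text{ for }s,t\in\pi_k,\qquad\int_0^Ty^k\dd X\ge4^k.
\]
Let $H_k\subset L^2(0,T)$ be the space of step functions on $\pi_k$, and set $x^k_t=M_{\pi_k}1_{[0,t]}\in H_k$. Then $\norm{x^k_t}_{L^\infty}\le1$ and $\norm{\dot x^k_t}_{L^1}=1$.

We have $|y^k_t-y^k_s|\le\norm{x^k_t-x^k_s}_{L^2}$ if $s$ and $t$ are both nodes, and also if they lie in the same interval of $\pi_k$. A general increment splits into at most three such increments, and the corresponding increments of $x^k$ are orthogonal. Therefore
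\begin{equation}\label{eq:helix}
|y^k_t-y^k_s|\le\sqrt3\,\norm{x^k_t-x^k_s}_{L^2}\quad\text{for all }s,t.
\end{equation}

\step{Step 2 -- the operator:} For $v\in H_k$, let $|v|_k$ be the $\ell^{p_k}$-norm of its vector of values. We take $p_k\in[2,\infty)$ so large that $\norm{v}_{L^\infty}\le|v|_k\le2\norm{v}_{L^\infty}$. Let $H'$ be the Hilbert sum of the spaces $H_k$, and let $W\subset H'$ be defined by the norm
\[
\norm{v}_W^2=\sum_kk^2|v^k|_k^2.
\]
As an $\ell^2$-sum of finite-dimensional spaces, $W$ is reflexive. It embeds densely and compactly into $H'$. The convex function $\frac12\norm{\cdot}_W^2$ has a G\^ateaux derivative $\Theta:W\to W^*$. The operator $-\Theta$ is monotone in our sense and hemicontinuous, with $\ip{\Theta v,v}=\norm{v}_W^2$ and $\norm{\Theta v}_{W^*}=\norm{v}_W$.

The path $x_t=(2^{-k}x^k_t)_k$ lies in $L^\infty_tW\cap W^{1,\infty}_tW^*\cap C_tH'$, and $x_0=0$. Put $V=\R\times W$, $H=\R\times H'$ and $u_0=0$. For a Lipschitz function $F:H'\to\R$, define
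\[
A(t,(a,v))=(-a,\,-\Theta v+\Theta x_t+\dot x_t),\qquad\sigma(a,v)=(F(v),0).
\]
Then $A$ is monotone and satisfies Assumption \ref{ass:A} with $\alpha=2$. For any driver, monotonicity and \eqref{eq:energy} force the second component of a solution to equal $x$. The first component then satisfies
\begin{equation}\label{eq:first}
a_T+\int_0^Ta_t\dd t=\int_0^TF(x_t)\dd X_t.
\end{equation}

\step{Step 3 -- the coefficient:} Equip the Lipschitz functions on $H'$ with the complete norm $|F(0)|+\mathrm{Lip}(F)$. Let $L_n(F)=\int_0^TF(x_t)\dot X^n_t\dd t$. Let $L_n'(F)$ be the left-point Riemann sum of $\int_0^TF(x)\dd X$ on the uniform partition with $n$ intervals. These are bounded linear functionals.

By \eqref{eq:helix} and McShane's extension theorem, there is $F_k$ of norm at most $3\cdot2^k$ with $F_k(x_t)=y^k_t$. Both $L_n(F_k)$ and $L_n'(F_k)$ converge to $\int y^k\dd X\ge4^k$. So neither sequence of functionals is bounded in norm. By the Banach--Steinhaus theorem, for a residual set of $F$ both $(L_n(F))_n$ and $(L'_n(F))_n$ are unbounded. In view of \eqref{eq:first}, any such $F$ proves the proposition.
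\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\underline{Ad (a):} If $X\in\cU$, then $X\circ\varphi\in\cU$ and Theorem \ref{thm:mult} applies. Conversely, let $X\notin\cU$. Choose step functions $y^k$ with $\norm{y^k}_\cV\le1$ and $\int y^k\dd X>4^k$. Replace their interior jumps by steep linear ramps. Since $X$ is continuous, we obtain continuous piecewise linear functions, still called $y^k$, with $\int y^k\dd X>4^k$. They are bounded by $1$, and their nodal values have $2$-variation at most $1$.

At a node $t$ of $y^k$, let $\varpi^k_t$ be the squared $2$-variation of the nodal values up to $t$. Interpolate $\varpi^k$ linearly between nodes. Splitting an increment into three parts, as before, gives
\[
|y^k_t-y^k_s|^2\le3(\varpi^k_t-\varpi^k_s),\qquad s<t.
\]
The function $\varpi_t=t+\sum_{k\geq1}2^{-k}\varpi^k_t$ is continuous and strictly increasing. Put $\varphi(t)=\varpi^{-1}(t\varpi_T/T)$. Then $y^k\circ\varphi$ has bounded variation, and $\norm{y^k\circ\varphi}_{C^{1/2}}\lesssim2^{k/2}$. Its integral against $X\circ\varphi$ exceeds $4^k$. So $X\circ\varphi$ satisfies \eqref{eq:star}, and Proposition \ref{prop:nonex} applies.

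\step{Ad (b):} Under \eqref{eq:range} we have $B^\gamma_{p,q}\subset B^{1/2}_{2,1}$, and Theorem \ref{thm:mult} applies. Now suppose that \eqref{eq:range} fails.

If $p<2$, then $B^\gamma_{p,q}$ contains essentially unbounded functions. For such a driver, $\dd u=-u\dd t+\dd X$ has no continuous solution.

If $p\ge2$, rescale to $T=2\pi$ and take
\[
X_t=\sum_{j\ge1}j^{-1}2^{-j/2}\sin(2^jt).
\]
Then $\omega_\infty(X,2^{-n})\lesssim n^{-1}2^{-n/2}$. So $X\in B^{1/2}_{\infty,r}$ for every $r>1$, and hence $X\in B^\gamma_{p,q}$. The functions $y^n_t=\sum_{j=1}^n2^{-j/2}\cos(2^jt)$ are bounded in $C^{1/2}$, while $\int y^n\dd X=\pi\sum_{j\le n}j^{-1}$. Thus \eqref{eq:star} holds, and Proposition \ref{prop:nonex} applies.
\end{proof}

\subsection{Non-uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:nonuniq}]
We write $u=(w,s)\in\R^2\times\R$, where $s$ serves as a clock. We take
\[
Bu=(B_0w,0),\qquad B_0=\mathrm{diag}(1,-1),\qquad\Phi(w,s)=\tfrac12|w|^2+\tfrac12(s-1)^2+\Psi(w,s).
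\]
The potential $\Psi$ will be a thin rotating valley. It turns $w$ into the expanding direction of $B_0\dd X$ at a bounded cost in dissipation. In this proof, primes denote derivatives in $s$.

\step{Step 1 -- the driver:} For $s\in(0,1]$ let
\[
\psi=\exp(1/s),\qquad\xi=-s^{-1}\exp(-1/s)\sin\psi,\qquad\xi(0)=0.
\]
Then $\xi'=s^{-3}\cos\psi+O(1)$. Let $0\le\bar s<s\le1$. If $\bar s\ge s/2$, then $|\xi(s)-\xi(\bar s)|$ is bounded both by $Cs^{-3}(s-\bar s)$ and by $2s^{-1}\exp(-1/s)$. If $\bar s<s/2$, the second bound still holds and is at most $C(s-\bar s)$. Interpolating between the two bounds shows that $\xi\in C^\gamma$ for every $\gamma<1$.

Define
\[
r(s)=\exp\Big(-\int_s^1\xi'\cos\psi\Big).
\]
We have $s^{-3}\cos2\psi=-\frac12s^{-1}\exp(-1/s)(\sin2\psi)'$. By integration by parts, the integral of this function over $[s,1]$ stays bounded. Hence $\log r=-\frac1{4s^2}+O(1)$.

Call a smooth function of $s>0$ \emph{tame} if each of its derivatives, including the function itself, is $O(\exp(C/s))$ for some $C$. Tame functions form an algebra that contains $\psi$, $\xi$ and $r'/r$. Therefore the product of $r$ with a tame function extends by zero to a smooth function that is flat at $s=0$.

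\step{Step 2 -- the trajectory:} Let $e=(\cos\frac\psi2,\sin\frac\psi2)$ and $e^\perp=(-\sin\frac\psi2,\cos\frac\psi2)$. Then
\[
e'=\tfrac12\psi'e^\perp,\qquad(e^\perp)'=-\tfrac12\psi'e,\qquad B_0e=e\cos\psi-e^\perp\sin\psi.
\]
Put $k=-\frac12\psi'-\xi'\sin\psi$, and let $\mathsf t=\mathsf t(s)$ solve
\begin{equation}\label{eq:clock}
(1-s)\,\mathsf t'+\tfrac12\exp(-4\mathsf t)\,r^2k\psi'=1,\qquad\mathsf t(0)=0.
\end{equation}
This is a smooth differential equation near $s=0$, and $\mathsf t'(0)=1$. So $\mathsf t$ is a smooth increasing diffeomorphism near $0$. Set
\[
R=r\exp(-2\mathsf t),\qquad w=Re,\qquad\ell=e+(k/\mathsf t')\,e^\perp.
\]
The function $\ell$ is tame, and $\ell\cdot w=R$. Comparing the components along $e$ and $e^\perp$ gives
\begin{equation}\label{eq:weq}
w'=-\mathsf t'\,\big(w+(\ell\cdot w)\ell\big)+B_0w\,\xi'.
\end{equation}
Also $\ell'\cdot e=-\frac12k\psi'/\mathsf t'$. Hence \eqref{eq:clock} is equivalent to
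\begin{equation}\label{eq:seq}
1=\mathsf t'\,\big(1-s-(\ell\cdot w)(\ell'\cdot w)\big).
\end{equation}
Equations \eqref{eq:weq} and \eqref{eq:seq} are the desired system, parametrized by $s$, provided that $\Psi=\frac12(\ell\cdot w)^2$ near the trajectory.

\step{Step 3 -- the convex potential:} Fix a smooth $\zeta:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For small $\delta>0$, let $\rho=\zeta(s/\delta)r$ and $a=\rho\ell$, both extended by zero. They are smooth on $\R$. By flatness, $\norm{a}_{C^2}+\norm{\rho^2}_{C^2}\to0$ as $\delta\to0$. Fix $\chi\in C_c^\infty(\R^2;\R^2)$ with $\chi(w)=w$ for $|w|\le1$, and define
\[
\Psi(w,s)=\max_{|\mu|\le1}\Big\{\mu\,a(s)\cdot\chi(w)-\tfrac12\mu^2\rho(s)^2\Big\}.
\]
Choose $\delta$ so small that $r<1$ on $(0,\delta]$ and all functions in braces have Hessians of norm at most $1$. Then $\Phi$ is a maximum of convex functions, so it is convex.

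Where $\rho(s)>0$, the maximizer is unique. Where $\rho(s)=0$, we have $\rho'=0$ and $a=a'=0$, so all functions in braces have zero gradient. In both cases all maximizers have the same gradient, so $\Phi$ is differentiable by Danskin's theorem. Being convex, it is $C^1$. Moreover, $\nabla\Psi$ is bounded.

On the open set $\{0<s<\delta,\ |w|<1,\ |\ell\cdot w|<r\}$ the maximizer is $\mu=\ell\cdot w/r$, and so $\Psi=\frac12(\ell\cdot w)^2$. Since $R<r$, this set contains the trajectory for $0<s<\delta$.

\step{Step 4 -- two solutions:} Let $T=\mathsf t(\delta)$, let $s(t)$ be the inverse of $\mathsf t$, and put $X_t=\xi(s(t))$. Then $X\in C^\gamma$ for all $\gamma<1$. By \eqref{eq:weq} and \eqref{eq:seq}, the function $u_t=(w(s(t)),s(t))$ solves the equation classically on $(0,T)$. It is smooth on $[0,T]$ with $u_0=0$, so it is a weak solution. Its first component is nonzero for $t>0$.

On the other hand, $\Psi\geq0$ and $\Psi(0,s)=0$, so $\nabla\Psi(0,s)=0$. Hence $t\mapsto(0,1-\exp(-t))$ is a second solution.
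\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Let $u$ and $v$ be weak solutions. Put
\[
w=u-v,\qquad Y=A(\cdot,u)-A(\cdot,v),\qquad Z=\int_0^\cdot(\sigma(u)-\sigma(v))\dd X.
\]
Write $\sigma(u)-\sigma(v)=\int_0^1D\sigma(v+\vartheta w)\dd\vartheta\,w$. The product estimate in $\cV$ and \eqref{eq:intbound} give
\[
[Z]_{\cU(J)}\le C(1+\norm{u}_\cV+\norm{v}_\cV)\,[X]_{\cU(J)}\norm{w}_{\cV(J)}.
\]
Let $m=h+c\norm{u}_V^\alpha+c\norm{v}_V^\alpha\in L^1_t$. On $J=[s,t]$, equations \eqref{eq:energy} and \eqref{eq:sector} imply
\[
\sup_J\norm{w}_H^2+\int_J\norm{Y}_{V^*}\norm{w}_V\lesssim\norm{w_s}_H^2+\norm{w}_{\cV(J)}^2\int_Jm+\norm{w}_{\cV(J)}[Z]_{\cU(J)}.
\]
Combining this with \eqref{eq:key}, we get
\[
\norm{w}_{\cV(J)}^2\le C\norm{w_s}_H^2+C'\Big(\int_Jm+[X]_{\cU(J)}^2\Big)\norm{w}_{\cV(J)}^2,
\]
where $C'$ depends on $\norm{u}_\cV+\norm{v}_\cV$. By Lemma \ref{lem:approx}, we can split $[0,T]$ into intervals on which the last term is absorbed. Their number is bounded in terms of $C'$, $\norm{m}_{L^1_t}$ and $X$. Iteration gives $\norm{w}_\cV\lesssim\norm{w_0}_H$. This proves uniqueness. By \eqref{eq:mainest}, the constant is uniform on bounded sets of initial values.
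\end{proof}

\subsection{Additive noise}

\begin{proof}[Proof of Theorem \ref{thm:add}]
\underline{Ad (a):} Let $v$ be a solution for $Z=0$, given by Theorem \ref{thm:main}. Then $Z=(u-v)-\int_0^\cdot(A(s,u_s)-A(s,v_s))\dd s\in\cZ$.

\step{Ad (b):} Set $\tilde A(t,v)=A(t,v+Z^1_t)+\dot Z^2_t$. It satisfies (H1), (H2) and (H4) with new constants. We check (H3). Write $z=Z^1_t$ and omit $t$. Conditions (H3) and (H4) for $A$, together with Young's inequality, give
\[
\ip{A(v+z),v}\le-c\norm{v}_V^\alpha+2c_2\norm{v}_H^2+2c_2\norm{z}_H^2+C(f+g^{\alpha'}+\norm{z}_V^\alpha).
\]
The term $\ip{\dot Z^2,v}$ is handled by Young's inequality as well. So $\tilde A$ satisfies (H3) if $c_2=0$ or $Z^1\in L^2_tH$. If $A$ is monotone, we compare the points $v+z$ and $v/2$ and obtain
\[
\tfrac12\ip{A(v+z),v}\le\ip{A(v/2),v/2}+\ip{A(v/2)-A(v+z),z}.
\]
This gives the same bound without the term $\norm{z}_H^2$. In all three cases, Theorem \ref{thm:main} with $I=0$ yields $v$ with $\dot v=\tilde A(t,v)$ and $v_0=u_0$. Then $u=v+Z^1$ solves \eqref{eq:add}.

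\step{Ad (c):} The noise cancels in $u-v$. Apply \eqref{eq:energy}, \eqref{eq:H2star} and Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}(a)]
Rescale to $T=1$. Put $p=\alpha_\theta$ and $\gamma=1-\theta$, and note that $\gamma-1/p=(1-2\theta)/\alpha$.

It suffices to treat $\theta\ne1/2$ and $Z\in B^\gamma_{p,1}V_\theta$. Indeed, $B^{\gamma+}_{p,\infty}\subset B^\gamma_{p,1}$. For $\theta=1/2$, every $Z\in B^{1/2+}_{2,\infty}V_{1/2}$ lies in $B^{1-\theta'}_{\alpha_{\theta'},1}(V^*,V)_{\theta',\infty}$ for some $\theta'<1/2$ close to $1/2$.

\step{Step 1 -- splitting $Z$:} By Lemma \ref{lem:dec}, $Z=\sum_j\sum_{i\ge1}z_{j,i}\phi_{j,i}$, and the numbers
\[
\beta_j=2^{j(\gamma-1/p)}\Big(\sum_i\norm{z_{j,i}}_{V_\theta}^p\Big)^{1/p}
\]
are summable. Since $V_\theta\hookrightarrow(V^*,V)_{\theta,\infty}$, for every $z\in V_\theta$ and $\mu>0$ we can write $z=a_\mu+b_\mu$ with
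\[
\norm{a_\mu}_{V^*}\lesssim\mu^\theta\norm{z}_{V_\theta},\qquad\norm{b_\mu}_V\lesssim\mu^{\theta-1}\norm{z}_{V_\theta}.
\]
Fix $j$ with $\beta_j\neq0$, and set $\nu_i=2^{j\gamma}\norm{z_{j,i}}_{V_\theta}/\beta_j$. Then $2^{-j}\sum_i\nu_i^p=1$. Split each nonzero coefficient as $z_{j,i}=a_{j,i}+b_{j,i}$, using $\mu=2^{-j}\nu_i^{p/\alpha'-p/\alpha}$. The definition of $p$ gives
\[
2^j\norm{a_{j,i}}_{V^*}\lesssim\beta_j\nu_i^{p/\alpha'},\qquad\norm{b_{j,i}}_V\lesssim\beta_j\nu_i^{p/\alpha}.
\]
Consequently,
\[
\Big\lVert\sum_ia_{j,i}\dot\phi_{j,i}\Big\rVert_{L^{\alpha'}_tV^*}+\Big\lVert\sum_ib_{j,i}\phi_{j,i}\Big\rVert_{L^\alpha_tV}\lesssim\beta_j.
\]
So $Z=Z^1+Z^2\in\cZ$, where $Z^1=\sum b_{j,i}\phi_{j,i}$ and $Z^2=\sum a_{j,i}\phi_{j,i}$.

\step{Step 2 -- the $L^2_tH$ bound:} By Theorem \ref{thm:add}(b), it remains to show that $Z^1\in L^2_tH$ when $\alpha<2$ and $\theta\le\frac12+\frac\alpha4$. We use the inequality $\norm{v}_H^2\le\norm{v}_V\norm{v}_{V^*}$.

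If $\theta<1/2$, then $Z^1=Z-Z^2\in L^\infty_tV^*\cap L^\alpha_tV\subset L^2_tH$.

If $\theta>1/2$, then $b_{\mu}-b_{2\mu}=a_{2\mu}-a_\mu$ has $H$-norm at most $C\mu^{\theta-1/2}\norm{z}_{V_\theta}$. For $\mu\ge1$ we have $\norm{b_\mu}_H\lesssim\norm{b_\mu}_V\lesssim\norm{z}_{V_\theta}$. Telescoping therefore gives $\norm{b_\mu}_H\lesssim\norm{z}_{V_\theta}$ for all $\mu>0$. Here $p<2$, so
\[
\Big\lVert\sum_ib_{j,i}\phi_{j,i}\Big\rVert_{L^2_tH}\lesssim2^{-j/2}\Big(\sum_i\norm{z_{j,i}}_{V_\theta}^p\Big)^{1/p}=2^{j((2\theta-1)/\alpha-1/2)}\beta_j\le\beta_j.
\]
Summing over $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}(b)]
Here necessarily $\alpha<2$. Let $T=1$ and $W=\{y\in\ell^2:\sum_k16^ky_k^2<\infty\}$. Write $\norm{\cdot}$ for the Hilbert norm of $W$. Let $(\hat e_k)$ be its coordinate orthonormal basis, so that $\norm{\hat e_k}_{\ell^2}=4^{-k}$. We take $V=\R\times W$ and $H=\R\times\ell^2$.

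\step{Step 1 -- the operator:} For $y\ne0$ set
\[
m(x,y)=\big(1-|x|\,\norm{y}^{-\alpha/2}\big)_+^2,\qquad b(x,y)=m(x,y)\norm{y}^{\alpha-2}y,
\]
and let $b(x,0)=0$. For $k\geq1$, let $J_k=(1-2^{-k},1-2^{-k-1})$ and $g_k=(2^k/k^2)^{1/\alpha'}$. Put $\Xi_t=g_k\hat e_k$ on $J_k$ and $\Xi_t=0$ elsewhere. Then $\Xi\in L^{\alpha'}_tW$. Define
\[
\ip{A(t,(x,y)),(\tilde x,\tilde y)}=(\Xi_t-b(x,y),\tilde y)_W.
\]
The map $b$ is continuous with $\norm{b}\le\norm{y}^{\alpha-1}$, which gives (H1) and (H4). Condition (H3) follows from
\[
(b,y)_W=(\norm{y}^{\alpha/2}-|x|)_+^2\ge\tfrac12\norm{y}^\alpha-x^2\qquad\text{and}\qquad|x|^\alpha\le1+x^2.
\]
Since $m$ is non-decreasing in $\norm{y}$, for $x\neq0$ and $y\neq0$ we have
\[
D_yb\ge(\alpha-1)\,m\norm{y}^{\alpha-2}\,\mathrm{id},\qquad\norm{\partial_xb}^2=4m\norm{y}^{\alpha-2}.
\]
Integrating along segments, and using the continuity of $b$, we obtain
\[
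(b(x,y)-b(\bar x,\bar y),y-\bar y)_W\ge-\frac{|x-\bar x|^2}{\alpha-1}.
\]
This is \eqref{eq:H2star} with $h=2/(\alpha-1)$ and $\eta=0$.

\step{Step 2 -- non-existence:} Take $u_0=(1,0)$ and $Z_t=((1-t)^{-1/2}-1,0)$. With $p=\alpha_\theta<2$ we have $Z\in B^{1/p-1/2}_{p,\infty}V$. The inequality $1/p-1/2>1-\theta$ is equivalent to $\theta>\frac12+\frac\alpha4$.

Suppose that $(x,y)\in L^\alpha_tV$ solves \eqref{eq:add}. Then $x_t=(1-t)^{-1/2}$, and $y\in C_t\ell^2$ by Theorem \ref{thm:chain}. Testing with $\hat e_k$ on $J_k$ gives
\[
\int_{J_k}(b(x_t,y_t),\hat e_k)_W\dd t=g_k|J_k|+O(4^{-k})\ge\tfrac12g_k|J_k|
\]
for large $k$. On $J_k$, the vector $b(x_t,y_t)$ vanishes unless $\norm{y_t}>x_t^{2/\alpha}\ge2^{k/\alpha}$. So $\norm{b(x_t,y_t)}\le2^{-k/\alpha}\norm{y_t}^\alpha$ there, and
\[
\int_{J_k}\norm{y_t}^\alpha\dd t\ge\tfrac12\,2^{k/\alpha}g_k|J_k|=\tfrac14k^{-2/\alpha'}.
\]
Since $\alpha'>2$, these numbers are not summable. This contradicts $y\in L^\alpha_tW$.
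\end{proof}

\section{Examples}\label{sec:examples}

Let $\Lambda\subset\R^d$ be a bounded Lipschitz domain. Assumption \ref{ass:A} and the compactness of the embedding are verified in \cite[Section 7]{BW} for the $p$-Laplacian, the porous medium operator and shear-thickening fluids. Theorem \ref{thm:mult} applies to all three.

\begin{example}[The $p$-Laplace equation]
Let $p>2d/(d+2)$, $V=W^{1,p}_0(\Lambda)$, $H=L^2(\Lambda)$ and $E=L^\infty(\Lambda)$. For Lipschitz $\varsigma:\R\to\R$, the map $\sigma(u)e=\varsigma(u)e$ is Lipschitz from $H$ to $L(E,H)$. So
\[
\dd u=\Delta_pu\dd t+\varsigma(u)\dd X
\]
has a weak solution for all $u_0\in L^2(\Lambda)$ and $X\in B^{1/2}_{2,1}L^\infty(\Lambda)$. This covers fractional noise with any Hurst parameter above $1/2$. Since $\Delta_p$ is monotone, the additive equation is well-posed for every $\theta\in(0,1)$ in Theorem \ref{thm:conj}(a).
\end{example}

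\begin{example}[Regularization by noise]
Keep $V$ and $H$. Let $E$ be the space of Lipschitz maps $F:H\to H$, normed by $\norm{F(0)}_H+\mathrm{Lip}(F)$, and let $\sigma(u)F=F(u)$. Let $w$ be a real path with local time $L^w$, and let $b$ be a distribution with $b*L^w\in C^\gamma_tC^{0,1}(\R)$ for some $\gamma>1/2$. Acting by composition, $X_t=b*L^w_t$ is a path in $C^\gamma_tE$. Theorem \ref{thm:mult} gives a weak solution of
\[
\partial_tu=\Delta_pu+b(u-w),
\]
where the last term is integrated as the limit of the sums $\sum_i\big(b*(L^w_{t_{i+1}}-L^w_{t_i})\big)(u_{t_i})$. In \cite[Theorem 2.22]{BW} this requires $\gamma>3/4$ and an approximation hypothesis on $b$.
\end{example}

\begin{example}[No rough regime]\label{ex:rough}
Let $V=H^1_0(0,\pi)$, $H=L^2(0,\pi)$, $A=\Delta$ and $T=2\pi$. Let $e_j$ be the function $\sin(2^jx)$, normalized in $H$. The path
\[
Z_t=\sum_{j\geq1}2^{-j}\sin(4^jt)\,e_j
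\]
lies in $C^{1/2}_tH$. The test functions $\phi^n_t=\sum_{j=1}^n2^{-j}(1-\cos(4^jt))e_j$ vanish at both endpoints and satisfy
\[
\norm{\phi^n}_{L^2_tV}+\norm{\dot\phi^n}_{L^2_tV^*}\lesssim\sqrt n,\qquad\int_0^T(Z,\dot\phi^n)\dd t=\pi n.
\]
If $Z$ were in $\cZ$, the last integral would be $O(\sqrt n)$. So by Theorem \ref{thm:add}(a), the heat equation driven by $Z$ has no solution in $L^2_tV$. A rough path lift cannot change this, since the integral of a constant vector field sees only the first level.
\end{example}

\begin{example}[Integrability of $\eta$]\label{ex:eta}
Let $V=\R\times H^1_0(0,\pi)$, $H=\R\times L^2(0,\pi)$ and $T=1$. With $\hat x=\min\{|x|,1\}$, put
\[
F(x,\nu)=2\min\{\sqrt{\hat x},\,\hat x\nu^4\},\qquad A(x,y)=\big(F(x,\norm{y}_{H^1_0}),\,\Delta y\big).
\]
The function $F$ is bounded, and it is Lipschitz on $\R\times[0,N]$ for each $N$. Hence
\[
|F(x,\nu)-F(\bar x,\bar\nu)|\le L(\nu)\big(|x-\bar x|+|\nu-\bar\nu|\big)
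\]
for a non-decreasing function $L$. By Young's inequality, $A$ satisfies \eqref{eq:H2star} with $\eta=2(L+L^2)$, evaluated at $\norm{y}_{H^1_0}$. It also satisfies Assumption \ref{ass:A} with $\alpha=2$.

Let $y$ solve the heat equation with initial value $C\sum_{j\ge0}2^{-j/2}\sin(2^j\,\cdot\,)$. For large $C$ we have $\norm{y_t}_{H^1_0}\ge t^{-1/4}$ on $(0,1]$. Then both $(0,y_t)$ and $(t^2,y_t)$ solve \eqref{eq:add} with $Z=0$. So uniqueness for additive noise, in Theorem \ref{thm:add}(c) as in \cite[Theorem 2.13]{BW}, needs an integrability condition on $\eta$.
\end{example}

\section{Appendix}

\subsection{A multiscale decomposition}
Let $T=1$, and let $\phi_{j,i}$, $0\le i\le2^j$, be the hat functions of the grid with mesh $2^{-j}$.

\begin{lemma}\label{lem:dec}
Let $\gamma\in(0,1)$, $p\in[1,\infty)$ and $Z\in B^\gamma_{p,1}E$. Then $Z=\sum_{j\ge0}\sum_iz_{j,i}\phi_{j,i}$ in $L^p_tE$, with
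\[
\sum_j2^{j(\gamma-1/p)}\Big(\sum_i\norm{z_{j,i}}^p\Big)^{1/p}\lesssim\norm{Z}_{B^\gamma_{p,1}E}.
\]
If $\gamma<1/p$, or if $\gamma>1/p$ and $Z_0=0$, we can arrange that $z_{j,0}=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $m_{j,i}$ be the mean of $Z$ over the support of $\phi_{j,i}$. Put $Q_j=\sum_im_{j,i}\phi_{j,i}$ and $Q_{-1}=0$. Then $Q_j\to Z$ in $L^p_tE$. Let $z_{j,i}$ be the nodal values of $Q_j-Q_{j-1}$. For $j\ge1$, these are averages of differences of means over overlapping intervals of length comparable to $2^{-j}$. Jensen's inequality gives
\[
2^{-j/p}\Big(\sum_i\norm{z_{j,i}}^p\Big)^{1/p}\lesssim\omega_p(Z,C2^{-j}).
\]
The level $j=0$ is bounded by $\norm{Z}_{L^p_tE}$. This proves the first claim.

For the second, replace $m_{j,0}$ by $0$ in the definition of $Q_j$. On level $j$ this changes at most two coefficients, each by at most $\norm{m_{j,0}}+\norm{m_{j-1,0}}$. If $\gamma<1/p$, write $m_{j,0}=\sum_{l\le j}z_{l,0}$. If $\gamma>1/p$ and $Z_0=0$, write $m_{j,0}=-\sum_{l>j}z_{l,0}$. In both cases, summing a geometric series gives
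\[
\sum_j2^{j(\gamma-1/p)}\norm{m_{j,0}}\lesssim\sum_l2^{l(\gamma-1/p)}\norm{z_{l,0}}.
\]
So both the estimate and the convergence persist.
\end{proof}

\subsection{Pseudo-monotonicity}
The following lemma goes back to \cite{Liu}.

\begin{lemma}\label{lem:pm}
Assume (H1) and (H2). Fix $t$ and let $v_n\rightharpoonup v$ in $V$. Then $\limsup_n\ip{A(t,v_n),v_n-v}\le0$. If $\ip{A(t,v_n),v_n-v}\to0$, then $A(t,v_n)\rightharpoonup A(t,v)$ in $V^*$.
\end{lemma}

\begin{proof}
We omit $t$. By compactness, $v_n\to v$ in $H$. Let $w\in V$, $\varepsilon\in[0,1]$ and $z=v-\varepsilon w$. By (H2),
\[
\ip{A(v_n),v_n-v}+\varepsilon\ip{A(v_n),w}\le\ip{A(z),v_n-z}+K\norm{v_n-z}_H^2,
\]
with $K$ independent of $n$ and $\varepsilon$. The right-hand side converges to $\varepsilon\ip{A(z),w}+K\varepsilon^2\norm{w}_H^2$. The choice $\varepsilon=0$ gives the first claim.

For the second claim, let $n\to\infty$, divide by $\varepsilon$, and let $\varepsilon\to0$. By (H1), $\limsup_n\ip{A(v_n),w}\le\ip{A(v),w}$. Replacing $w$ by $-w$ finishes the proof.
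\end{proof}

\end{document}
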